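# On the rank of $J_0(N)$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We bound the analytic rank of the Jacobian $J_0(N)$, and of its new part $J_0^n(N)$, unconditionally and for every level. As $N\to\infty$ through all integers,

$$\operatorname{rank}_a(J_0^n(N))\le (C+o(1))\dim J_0^n(N),\qquad C=1.1451\ldots$$

The best earlier constant was $1.1891$, for prime level only. For general level the known bound had an extra factor $\log\log N$. The proof combines a summation formula over the primitive forms of any level with a separate mollifier for each central derivative. The resulting extremal problem is solved exactly by Legendre polynomials.

## 1 Introduction

Weil's explicit formula, in the form given by Mestre [Me], bounds the order of vanishing of the $L$-function of an abelian variety by a multiple of the logarithm of its conductor. For the Jacobian of $X_0(N)$ much more is expected. Let $S_2(N)^+$ be the set of primitive forms of weight 2 and level $N$. For $f\in S_2(N)^+$, let $\epsilon_f$ be the sign of the functional equation of $L(f,s)$ and $r_f$ its order of vanishing at the centre. By Eichler–Shimura theory,

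$$\operatorname{rank}_a(J_0^n(N))=\sum_{f\in S_2(N)^+}r_f,\qquad \dim J_0^n(N)=|S_2(N)^+|.$$

Brumer [Br] and Murty [Mu] conjectured that the ratio of these two quantities tends to $1/2$. Under the generalized Riemann hypothesis, Brumer bounded it by $3/2+o(1)$. Under the same hypothesis, Iwaniec, Luo and Sarnak [ILS] obtained a constant slightly below 1 for squarefree levels.

The first unconditional bounds of the right order are due to Kowalski and Michel [KM1, KM2]. They proved that the ratio is bounded when $N$ is prime, and that it is $O(\log\log N)$ in general. For prime level they later obtained the constant $6.5$ [KM3]. The best result known to us is that of Kowalski, Michel and VanderKam [KMV].

**Theorem 1.1** ([KMV]) *As $q\to\infty$ through the primes, $\operatorname{rank}_a(J_0(q))\le(1.1891+o(1))\dim J_0(q)$.*

We lower the constant and remove the condition on the level. Let $P_j$ be the Legendre polynomial of degree $j$, with $P_j(1)=1$, and put

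$$I_k=1+\sum_{\substack{0\le j\le k\\ j\equiv k\ (2)}}(2j+1)\int_1^2P_j(u)^2\,du. \tag{1}$$

**Theorem 1.2** *As $N\to\infty$ through all positive integers,*

$$\operatorname{rank}_a(J_0^n(N))\le(C+o(1))\dim J_0^n(N), \tag{2}$$

*where*

$$C=\frac12+\sum_{k\ge0}\frac1{I_k}=\frac12+\frac12+\frac18+\frac2{111}+\frac1{513}+\cdots<1.1452 .$$

*The same inequality holds for $J_0(N)$.*

To our knowledge, even the bound $O(\dim J_0(N))$ is new for general $N$. Theorem 1.2 follows from two statements on the distribution of $r_f$. The first treats small ranks.

**Theorem 1.3** *For each $k\ge0$,*

$$\liminf_{N\to\infty}\frac{|\{f\in S_2(N)^+:\ \epsilon_f=(-1)^k,\ r_f\le k\}|}{|S_2(N)^+|}\ge\frac12\Big(1-\frac1{I_k}\Big).$$

For $k=0,1$ these proportions are $1/4$ and $7/16$. They were known for prime level [IS, KMV]; see [IS] for certain squarefree levels and [Ro, BF] for non-vanishing at prime power level. For $k\ge2$ the bounds are new even for prime level. The deficit $1/(2I_k)$ decays exponentially in $k$, whereas the one in [KMV] is of order $k^{-2}$. For example, more than $99\%$ of the forms of any large level have $r_f\le3$.

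The second statement treats large ranks. For prime level it is due to Heath-Brown and Michel [HM].

**Theorem 1.4** *There is an absolute constant $c>0$ such that, for all $N\geq1$ and $k\ge 0$,*

$$|\{f\in S_2(N)^+:\ r_f\ge k\}|\ll e^{-ck}\,|S_2(N)^+| .$$

**Remark.** — By the theorems of Gross–Zagier [GZ] and Kolyvagin–Logachev [KL], Theorem 1.3 has arithmetic consequences at every level. The Mordell–Weil rank of $J_0^n(N)$ over $\mathbf Q$ is at least $(7/16-o(1))\dim J_0^n(N)$. Also, $J_0^n(N)$ has a quotient of dimension at least $(1/4-o(1))\dim J_0^n(N)$ with finitely many rational points.

We do not prove the conjecture of Brumer and Murty, nor do we reach the constant 1. The difficulty of passing that value is discussed in [IS, BPZ]. The limit of our method is described at the end of Section 4.

The plan of mollifying central derivatives comes from [KMV], where a single mollifier multiplies a combination of derivatives. In that case the quadratic form of Section 4.2 is theirs. We give each derivative its own mollifier, which turns the optimization into the computation of a reproducing kernel. We express mollified moments through averages of ratios, as in [CS] and [Y]. We return to the natural average through a short approximation to the symmetric square $L$-value, as in [KM2]. Petersson formulas restricted to primitive forms appear in [ILS] for squarefree level and in [Pe] in general. The variant in Section 2.2 needs no explicit basis of oldforms.

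Throughout, $N$ is large and $\varepsilon>0$ is arbitrarily small. The letters $c_i, C_i$ denote positive constants. Implied constants may depend on $\varepsilon$ and on parameters declared fixed, but never on $N$.

## 2 Normalizations and preliminary lemmas

We write a cusp form of weight 2 as $h(z)=\sum a_h(n)n^{1/2}e(nz)$, and put $\lambda_f(n)=a_f(n)$ when $f$ is primitive. For $f\in S_2(N)^+$ the numbers $\lambda_f(n)$ are real, $|\lambda_f(n)|\le\tau(n)$, and

$$L(f,s)=\sum_n\frac{\lambda_f(n)}{n^s}=\prod_p\big(1-\lambda_f(p)p^{-s}+\chi_0(p)p^{-2s}\big)^{-1}, \tag{3}$$

where $\chi_0$ is the trivial character modulo $N$. We have $\lambda_f(p)=\pm p^{-1/2}$ if $p\,\|\,N$, and $\lambda_f(p)=0$ if $p^2\mid N$. Let $N_1$ be the product of the primes $p\,\|\,N$. Set

$$\mathcal L=\log\frac{\sqrt N}{2\pi},\qquad \xi_f(a)=e^a\,\Gamma\Big(1+\frac a{\mathcal L}\Big)L\Big(f,\frac12+\frac a{\mathcal L}\Big).$$

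The function $\xi_f$ is entire, satisfies $\xi_f(-a)=\epsilon_f\xi_f(a)$, and vanishes to order $r_f$ at 0. We recall the standard bound $r_f\ll\log N$.

### 2.1 Orthonormal bases, Kloosterman sums and the large sieve

Let $\mathcal B(M)$ be an orthonormal basis of $S_2(\Gamma_0(M))$ for the product $(h,h')_M=\int_{\Gamma_0(M)\backslash\mathbf H}h\overline{h'}\,dx\,dy$. Petersson's formula [IK, Ch. 14] reads

$$\mathcal D_M(m,n):=\frac1{4\pi}\sum_{h\in\mathcal B(M)}a_h(m)\overline{a_h(n)}=\delta_{m,n}-2\pi\sum_{M\mid c}\frac{S(m,n;c)}cJ_1\Big(\frac{4\pi\sqrt{mn}}c\Big). \tag{4}$$

Weil's bound $|S(m,n;c)|\le(m,n,c)^{1/2}c^{1/2}\tau(c)$ and the bound $J_1(x)\ll\min(1,x)$ give, uniformly in $M$,

$$\mathcal D_M(m,n)\ll(mn)^{1/4+\varepsilon}. \tag{5}$$

Write $\|\cdot\|$ for the $\ell^2$ norm. Opening the Kloosterman sum and applying Cauchy's inequality gives

$$\Big|\sum_{m\le X}\sum_{n\le Y}a_mb_nS(m,n;c)\Big|\le(c+X)^{1/2}(c+Y)^{1/2}\|a\|\,\|b\|. \tag{6}$$

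We also use the large sieve inequality of Deshouillers and Iwaniec [DI, Theorem 2]:

$$\sum_{h\in\mathcal B(M)}\Big|\sum_{n\le X}b_na_h(n)\Big|^2\ll X^\varepsilon\Big(1+\frac XM\Big)\|b\|^2. \tag{7}$$

### 2.2 A summation formula over primitive forms

For $f$ primitive of level $N_f\mid N$, put

$$Z_f(s)=\sum_{(\ell,N)=1}\frac{\lambda_f(\ell^2)}{\ell^s}=\frac{L^{(N)}(\operatorname{sym}^2f,s)}{\zeta^{(N)}(2s)},\qquad Z_f=Z_f(1)>0 .$$

The superscript $(N)$ means that the Euler factors at primes dividing $N$ are omitted. These factors are omitted whatever the level of $f$.

Let $\iota(M)=M\prod_{p\mid M}(1+1/p)$. For $u\mid N_1$, let $\beta_u$ be the multiplicative function which agrees with $\mu$ on powers of primes dividing $u$, and with $\mu*\mu$ on other prime powers.

**Lemma 2.1** *For $u\mid N_1$ and $(mn,N)=1$,*

$$\sum_{f\in S_2(N)^+}\frac{\lambda_f(u)\lambda_f(m)\lambda_f(n)}{Z_f}=\frac{\varphi(N)}{12N}\sum_{M\mid N}\beta_u\Big(\frac NM\Big)\iota(M)\sum_{d\mid N^\infty}\frac1d\sum_{\substack{e\mid(u,d)\\(e,M)=1}}\mathcal D_M\Big(\frac{dum}{e^2},dn\Big).$$

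*Proof.* Let $M\mid N$. The space $S_2(\Gamma_0(M))$ is the orthogonal sum of the spaces $S_f(M)$, where $f$ runs over the primitive forms of level dividing $M$ and $S_f(M)$ is spanned by the $f(\ell z)$ with $\ell\mid M/N_f$.

For $h\in S_f(M)$, $d\mid N^\infty$ and $(n,N)=1$, we have $a_h(dn)=a_h(d)\lambda_f(n)$. Hence, for $h,h'\in S_f(M)$,

$$\sum_n\frac{a_h(n)\overline{a_{h'}(n)}}{n^s}=\zeta^{(N)}(s)Z_f(s)\sum_{d\mid N^\infty}\frac{a_h(d)\overline{a_{h'}(d)}}{d^s}.$$

The last series converges absolutely for $\Re s>0$. By Rankin–Selberg unfolding, the left side has residue $48\pi(h,h')_M/\iota(M)$ at $s=1$. Therefore

$$\frac{\varphi(N)}N\,Z_f\sum_{d\mid N^\infty}\frac{a_h(d)\overline{a_{h'}(d)}}d=\frac{48\pi\,(h,h')_M}{\iota(M)}. \tag{8}$$

The normalized Hecke operator $T_u$ of level $M$ is given by

$$a_{T_uh}(n)=\sum_{e\mid(u,n),\ (e,M)=1}a_h(un/e^2),$$

and it preserves $S_f(M)$. Apply (8) to the pair $(T_uh,h)$ and sum over an orthonormal basis adapted to the spaces $S_f(M)$. This gives

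$$\frac{\varphi(N)\iota(M)}{12N}\sum_{d\mid N^\infty}\frac1d\sum_{\substack{e\mid(u,d)\\(e,M)=1}}\mathcal D_M\Big(\frac{dum}{e^2},dn\Big)=\sum_{f:\ N_f\mid M}\frac{\lambda_f(m)\lambda_f(n)}{Z_f}\operatorname{tr}\big(T_u\mid S_f(M)\big).$$

Let $p\mid u$, so that $v_p(M/N_f)\le1$. If this valuation is 0, then $T_p$ acts by the scalar $\lambda_f(p)$. If it is 1, then $T_p$ has characteristic polynomial $X^2-\lambda_f(p)X+1$ on the span of $f(z)$ and $f(pz)$. It follows that

$$\operatorname{tr}\big(T_u\mid S_f(M)\big)=\lambda_f(u)\prod_{p\nmid u}\big(1+v_p(M/N_f)\big).$$

As a function of $M/N_f$, the last product is the Dirichlet inverse of $\beta_u$. Multiplying by $\beta_u(N/M)$ and summing over $M\mid N$ therefore leaves only the forms with $N_f=N$. $\square$

Put $V(N)=(\mu*\mu*\iota)(N)/12$. On $p$, on $p^2$, and on $p^k$ with $k\ge3$, the function $\mu*\mu*\iota$ equals $p-1$, $p^2-p-1$ and $\varphi(p^k)(1-p^{-2})$ respectively. So $V(N)\asymp\varphi(N)$. We define

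$$\omega_f=\frac1{V(N)Z_f},\qquad {\sum}^\omega X_f=\sum_{f\in S_2(N)^+}\omega_fX_f .$$

Taking $M=N$ and $h=h'=f$ in (8) shows that $\omega_f\ll N^\varepsilon/(f,f)_N$. Thus (7), with $M=N$, holds for the average $\sum^\omega$ at the cost of a factor $N^\varepsilon$.

**Proposition 2.2** *Fix $0<\delta\le1/2$ and put $\eta=\delta/100$, $X=N^{1+\eta}$, $Y=N^{1-\delta}$. Let $(a_m)_{m\le X}$ and $(b_n)_{n\le Y}$ be supported on integers prime to $N$. For every $u\mid N_1$,*

$${\sum}^\omega\lambda_f(u)\sum_{m,n}a_mb_n\lambda_f(m)\lambda_f(n)=\delta_{u,1}\sum_na_nb_n+O\big(N^{-\eta}\|a\|\,\|b\|\big).$$

*Proof.* We may assume $\|a\|=\|b\|=1$. If $u>N^{4\eta}$, we use $|\lambda_f(u)|=u^{-1/2}$, Cauchy's inequality and the large sieve. They bound the left side by $N^{-2\eta+\eta/2+\varepsilon}$.

Suppose now that $u\le N^{4\eta}$, and apply Lemma 2.1 and (4). Write $d_1=du/e^2$. The equality $d_1m=dn$ forces $u=e^2$, hence $u=1$ and $m=n$. Since $\sum_{d\mid N^\infty}1/d=N/\varphi(N)$, the Kronecker symbols give exactly the main term. The remainder is

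$$\ll N^\varepsilon\sum_{M,d,e}\frac{|\Sigma|}{R},\qquad R=\frac{dN}M,\qquad \Sigma=\sum_{m,n}a_mb_n\big(\mathcal D_M(d_1m,dn)-\delta_{d_1m,dn}\big).$$

By (5), $\Sigma\ll N^2d^{1/2+\varepsilon}$. So the terms with $d>N^{10}$ contribute $O(N^{-1})$. There remain $O(N^\varepsilon)$ triples $(M,d,e)$. For each of them, $d_1X/M\le uRX/N$ and $dY/M=RY/N$.

If $R>N^{30\eta}$, then (7) gives

$$\frac{|\Sigma|}R\ll N^\varepsilon\Big(\frac1R+\frac{uX}N\Big)^{1/2}\Big(\frac1R+\frac YN\Big)^{1/2}\ll N^{5\eta/2-15\eta+\varepsilon}.$$

If $R\le N^{30\eta}$, then $RY/N\le 1$ and $\sqrt{d_1dXY}\le M$. In (4), the moduli $c>N^{20}$ contribute $O(N^{-1})$ to $\Sigma$, by Weil's bound. For the other moduli the argument of $J_1$ is bounded. We separate $m$ and $n$ by the power series of $J_1$ and apply (6). This gives

$$\Sigma\ll N^{-1}+\sum_{\substack{M\mid c\\c\le N^{20}}}\frac{\sqrt{d_1dXY}}{c^2}(c+d_1X)^{1/2}(c+dY)^{1/2}\ll N^\varepsilon uR^{3/2}\frac XN\Big(\frac YN\Big)^{1/2}.$$

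Hence $|\Sigma|/R\ll N^{4\eta+15\eta+\eta-50\eta+\varepsilon}$, which is small enough. $\square$

### 2.3 Hecke polynomials

Let the $\lambda(p)$ be independent random variables with the following laws:

- for $p\nmid N$, the Sato–Tate law on $[-2,2]$;
- for $p\,\|\,N$, the values $\pm p^{-1/2}$, each with probability $1/2$;
- for $p^2\mid N$, the value 0.

Define $\lambda(n)$ and $L(s)$ from them as in (3), and write $\mathbf E$ for the expectation. For $u\mid N_1$ and $(mn,N)=1$ we have $\mathbf E[\lambda(u)\lambda(m)\lambda(n)]=\delta_{u,1}\delta_{m,n}$.

A *Hecke polynomial of length $X$ and height $K$* is a sum $A=\sum_{m\le X}a_m\lambda(m)$ with $|a_m|\le Km^{-1/2}$. Replacing $\lambda$ by $\lambda_f$ defines $A(f)$. Both $\lambda$ and $\lambda_f$ satisfy

$$\lambda(m)\lambda(n)=\sum_{d\mid(m,n),\ (d,N)=1}\lambda(mn/d^2).$$

Consequently, for lengths at most $N^2$, multiplying two Hecke polynomials multiplies their lengths, and multiplies their heights up to a factor $O(N^\varepsilon)$.

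**Corollary 2.3** *Let $\delta,\eta$ be as in Proposition 2.2. Let $A,B$ be Hecke polynomials of lengths $N^{1+\eta}$, $N^{1-\delta}$ and heights $K,K'$. Then*

$${\sum}^\omega A(f)B(f)=\mathbf E[AB]+O(KK'N^{-\eta/2}).$$

*In particular $\sum^\omega1=1+o(1)$.*

*Proof.* Write $A=\sum_v\lambda(v)A_v$ and $B=\sum_{v'}\lambda(v')B_{v'}$, where $v,v'\mid N^\infty$ and $A_v,B_{v'}$ are supported on integers prime to $N$. There are $O(N^\varepsilon)$ pairs $(v,v')$. The coefficient vectors of $A_v$ and $B_{v'}$ have norms $O(KN^\varepsilon)$ and $O(K'N^\varepsilon)$.

We have $\lambda(v)\lambda(v')=t\lambda(u)$ for some $u\mid N_1$ and $0\le t\le1$ depending only on $vv'$ and $N$. The same identity holds for every $\lambda_f$. It remains to apply Proposition 2.2 to each pair. $\square$

### 2.4 A density theorem and the natural average

For a fixed integer $Q$, with $Q=1$ or $Q\ge10$, put

$$g_Q=\prod_{p\le Q,\ p\nmid N}\ \sum_{j=0}^Q\frac{\lambda(p^{2j})}{p^j}.$$

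This is a Hecke polynomial of bounded length and of height 1. Each factor has expectation 1, and $g_1=1$.

Each factor is also positive. Indeed, if $\lambda(p)=\alpha+\bar\alpha$ with $|\alpha|=1$, the complete series equals $(1+1/p)|1-\alpha^2/p|^{-2}\ge2/3$. The omitted terms add up to at most $\sum_{j>10}(2j+1)2^{-j}<1/40$ in absolute value.

**Lemma 2.4** *We have $|S_2(N)^+|\sim V(N)$. Uniformly for all subsets $\mathcal U\subset S_2(N)^+$,*

$$\Big|\frac{|\mathcal U|}{V(N)}-\sum_{f\in\mathcal U}\omega_fg_Q(f)\Big|\le Q^{-1/2}+o(1), \tag{9}$$

$$\frac{|\mathcal U|}{V(N)}\ll\Big(\sum_{f\in\mathcal U}\omega_f\Big)^{1/2}+N^{-1/4}. \tag{10}$$

We use the density theorem of Kowalski and Michel [KM4] (see also [BTZ, §1]) in the following form. Let $\mathcal S$ be a set of cuspidal representations of $GL_3$ over $\mathbf Q$ which share their archimedean component and satisfy the Ramanujan bound at all finite places. Suppose that $|\mathcal S|$ and the conductors are bounded by fixed powers of $N$. Then, for $3/4<\sigma\le1$ and $T\ge2$, the total number of zeros of their $L$-functions with $\Re s\ge\sigma$ and $|\Im s|\le T$ is

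$$\ll T^{C_1}N^{C_2(1-\sigma)/(2\sigma-1)}. \tag{11}$$

*Proof of Lemma 2.4.* We first discard the forms with complex multiplication. Such a form comes from a Hecke character of conductor $\mathfrak f$ of an imaginary quadratic field $K$, with $|\operatorname{disc}K|\,\mathrm N\mathfrak f=N$ [Ri]. There are $O(N^\varepsilon)$ pairs $(K,\mathfrak f)$.

For a given pair, the quotient of two such characters has finite order and is trivial on the ideles of $\mathbf Q$. It is thus a character of the class group of the order $\mathbf Z+\mathfrak f$. This order has index at most $(\mathrm N\mathfrak f)^{1/2}$, so its discriminant is at most $N$ in absolute value. Hence there are $O(N^{1/2+\varepsilon})$ forms with complex multiplication.

For the other forms, $\operatorname{sym}^2f$ is cuspidal on $GL_3$ [GJ], and these representations satisfy the hypotheses of (11). Two forms with the same symmetric square are twists of each other [Ra]. The twisting character is quadratic or trivial, and unramified outside $N$, so each representation arises from $O(N^\varepsilon)$ forms.

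Therefore there are an absolute constant $0<\rho<1/20$ and a set $\mathcal E$ of $O(N^{2/3})$ forms with the following property. For $f\notin\mathcal E$, the function $L(\operatorname{sym}^2f,s)$ is entire and has no zero with $\Re s\ge1-2\rho$, $|\Im s|\le\log^2N$.

Let $f\notin\mathcal E$. The Borel–Carathéodory and three circles theorems, applied to $\log L(\operatorname{sym}^2f,s)$ on discs centred at $2+it$, give $Z_f(s)\ll N^\varepsilon$ for $\Re s\ge1-\rho$ and $|\Im s|\le\frac12\log^2N$. Put $y=N^{1/10}$ and consider

$$\frac1{2\pi i}\int_{(1)}Z_f(1+v)\Gamma(v)y^v\,dv .$$

Move the part $|\Im v|\le\frac12\log^2N$ of the contour to $\Re v=-\rho$. We obtain $Z_f=B(f)+o(1)$ uniformly, where

$$B=\sum_{\ell\le N^{1/8},\ (\ell,N)=1}\frac{\lambda(\ell^2)}\ell e^{-\ell/y}.$$

The Hecke polynomial $B-g_Q$ has length $N^{1/4}$ and bounded height. Every $\ell\le Q$ prime to $N$ occurs in $g_Q$, so $\mathbf E(B-g_Q)^2\le\sum_{\ell>Q}\ell^{-2}+o(1)$. Corollary 2.3 gives

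$$\sum_{f\notin\mathcal E}\omega_f\big(Z_f-g_Q(f)\big)^2\le Q^{-1}+o(1). \tag{12}$$

Now $|\mathcal U|/V(N)=\sum_{f\in\mathcal U}\omega_fZ_f$, and the forms in $\mathcal E$ contribute $O(N^{-1/4})$ to this sum. They also contribute $O(N^{-1/4})$ to $\sum\omega_fg_Q(f)$, because $Z_f\gg N^{-\varepsilon}$ by Hoffstein and Lockhart [HL]. Cauchy's inequality and (12) give (9), and with $Q=1$ they give (10). Finally, take $\mathcal U=S_2(N)^+$ in (9) and let $Q\to\infty$ to get $|S_2(N)^+|\sim V(N)$. $\square$

## 3 Mollified moments

In this section $0<\Delta<1$ and $g=g_Q$ are fixed. We put

$$\delta=\frac{1-\Delta}2,\qquad\eta=\frac\delta{100},\qquad\kappa=\frac\eta{20}.$$

### 3.1 Averages of ratios

For $a,b,z,w$ of real part greater than $\mathcal L/2$, define

$$\mathcal R(a,b;z,w)=\mathbf E\Big[g\,\frac{L(\frac12+\frac a{\mathcal L})L(\frac12+\frac b{\mathcal L})}{L(\frac12+\frac z{\mathcal L})L(\frac12+\frac w{\mathcal L})}\Big],\qquad \mathcal R_1(a;z)=\mathbf E\Big[g\,\frac{L(\frac12+\frac a{\mathcal L})}{L(\frac12+\frac z{\mathcal L})}\Big].$$

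Write $\zeta_*(s)=\zeta(1+s/\mathcal L)$, and let $H$ be 2 plus the largest modulus of the variables.

**Lemma 3.1** *There is a function $A$, holomorphic where all four real parts are at least $-\mathcal L/20$, such that*

$$\mathcal R=A(a,b;z,w)\frac{\zeta_*(a+b)\zeta_*(z+w)\zeta_*(2z)\zeta_*(2w)}{\zeta_*(a+z)\zeta_*(a+w)\zeta_*(b+z)\zeta_*(b+w)},\qquad\mathcal R_1=A(a,0;z,0)\frac{\zeta_*(2z)}{\zeta_*(a+z)} .$$

*In that region,*

$$|A-1|\le\exp\big(C_3\min(H,\mathcal L)\mathcal L^{-4/5}\big)-1. \tag{13}$$

*If moreover $|a+b|\ge1$ and $z,w,a+z,a+w,b+z,b+w$ have real part at least 1, then*

$$\mathcal R\ll H^5\exp\big(C_3\min(H,\mathcal L)^{1/5}\big). \tag{14}$$

*The same bound holds for $\mathcal R_1$ when $\Re a\ge-\mathcal L/20$, $\Re z\ge1$ and $\Re(a+z)\ge1$.*

*Proof.* By independence, $\mathcal R$ is an Euler product. Let $A_p$ be its factor at $p$, divided by the factor at $p$ of the quotient of zeta functions. We first work where all real parts are at least $-\mathcal L/10$.

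Put $x_1=p^{-1/2-a/\mathcal L}$, and define $x_2,y_1,y_2$ similarly from $b,z,w$. These numbers have modulus at most $p^{-2/5}$. For $p\nmid N$ and $p>Q$, the factor of $\mathcal R$ at $p$ is

$$1+x_1x_2+y_1y_2+y_1^2+y_2^2-\sum_{i,j}x_iy_j+O(p^{-8/5}).$$

Thus $A_p-1\ll p^{-8/5}$ for all $p\nmid N$, and trivially $A_p-1\ll p^{-4/5}$ for $p\mid N$.

Every $A_p$ equals 1 at the origin. By Cauchy's estimates, both bounds therefore improve by a factor $\min(1,H/\mathcal L)$ where the real parts are at least $-\mathcal L/20$. Since $\sum_{p\mid N}p^{-4/5}\ll\mathcal L^{1/5}$, the product $A=\prod A_p$ satisfies (13). The formula for $\mathcal R_1$ is the case $w=b$.

For (14), each zeta factor in the numerator is $O(\mathcal L)$, except that $\zeta_*(a+b)\ll\mathcal LH$. Each inverse factor is $O(H/\mathcal L)$, because $1/\zeta(1+s)\ll|s|$ for $\Re s\ge0$. Finally $\min(H,\mathcal L)\mathcal L^{-4/5}\le\min(H,\mathcal L)^{1/5}$. $\square$

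### 3.2 The mollifiers

Set $\widehat\psi(z)=\int\psi(t)e^{zt}dt$. We call a real function $\psi\in C_c^\infty((0,\Delta))$ *admissible* if, for some $\delta_0>0$,

$$\widehat\psi(z)\ll\exp\big(\max(\Delta\Re z,\ \delta_0\Re z)-|z|^{1/2}\big)\qquad(z\in\mathbf C). \tag{15}$$

Test functions with this kind of decay were used by Perelli and Pomykała [PP] and in [KM1].

Admissible functions are dense in $L^2(0,\Delta)$. To see this, let $\theta$ be the infinite convolution of the uniform probability densities on $[-n^{-3/2},n^{-3/2}]$, $n\geq1$. It is smooth and compactly supported, and $\widehat\theta(z)\ll\exp(\zeta(3/2)|\Re z|-c_1|z|^{2/3})$. Convolving an $L^2$ function of compact support in $(0,\Delta)$ with a narrow rescaling of $\theta$ gives an admissible function.

Write $1/L(s)=\sum\nu(m)m^{-s}$. For $\psi$ admissible and $x\ge0$, define

$$\mathcal M_{\psi,x}=\sum_m\frac{\nu(m)}{m^{1/2+x/\mathcal L}}\int_{\log m/\mathcal L}^\infty\psi(t)\,dt=\frac1{2\pi i}\int_{(\mathcal L)}\frac{\widehat\psi(z)}{L(\frac12+\frac{x+z}{\mathcal L})}\frac{dz}z. \tag{16}$$

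We have $\nu(m)=\mu(m_1)\lambda(m_1)$ if $m=m_1m_2^2$ with $m_1m_2$ squarefree and $(m_2,N)=1$. Otherwise $\nu(m)=0$. So $\mathcal M_{\psi,x}$ is a real Hecke polynomial of length $N^{\Delta/2}$ and height $O(\log N)$.

### 3.3 The first and second moments

Put

$$\mathcal Y_1(a;z)=e^a\Gamma(1+\tfrac a{\mathcal L})\mathcal R_1(a;z),\qquad \mathcal Y(a,b;z,w)=e^{a+b}\Gamma(1+\tfrac a{\mathcal L})\Gamma(1+\tfrac b{\mathcal L})\mathcal R(a,b;z,w).$$

**Proposition 3.2** *Fix admissible functions $\psi_1,\psi_2$ and write $\mathcal M_i=\mathcal M_{\psi_i,x}$. Suppose that $|a|,|b|,x\le\kappa\mathcal L$ and $|a+b|\ge1$. Let $\gamma>0$ satisfy $x+\gamma\ge1+\max(|\Re a|,|\Re b|)$. Then*

$${\sum}^\omega g\,\xi_f(a)\mathcal M_1=\frac1{2\pi i}\int_{(\gamma)}\mathcal Y_1(a;x+z)\widehat\psi_1(z)\frac{dz}z+O(N^{-\kappa}), \tag{17}$$

$$\begin{aligned}{\sum}^\omega g\,\xi_f(a)\xi_f(b)\mathcal M_1\mathcal M_2=\frac1{(2\pi i)^2}\int_{(\gamma)}\int_{(\gamma)}&\big(\mathcal Y(a,b;x+z,x+w)+\mathcal Y(-a,-b;x+z,x+w)\big)\\ &\times\widehat\psi_1(z)\widehat\psi_2(w)\frac{dz\,dw}{zw}+O(N^{-\kappa}).\end{aligned} \tag{18}$$

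*In (17) the conditions involving $b$ are to be omitted.*

*Proof.* We begin with (18). Put $\sigma=(a+b)/2$ and $\vartheta=(a-b)/2$. The function $s\mapsto\xi_f(s+\vartheta)\xi_f(s-\vartheta)$ is even, whatever the sign $\epsilon_f$. Cauchy's theorem therefore gives

$$\xi_f(a)\xi_f(b)=\frac1{2\pi i}\int_{(\mathcal L)}\xi_f(s+\vartheta)\xi_f(s-\vartheta)\frac{2s\,ds}{s^2-\sigma^2}=\sum_{m,n}\frac{\lambda_f(m)\lambda_f(n)}{\sqrt{mn}}\Big(\frac nm\Big)^{\vartheta/\mathcal L}W(mn),$$

where

$$W(y)=\frac1{2\pi i}\int_{(\mathcal L)}e^{2s}y^{-s/\mathcal L}\,\Gamma\Big(1+\frac{s+\vartheta}{\mathcal L}\Big)\Gamma\Big(1+\frac{s-\vartheta}{\mathcal L}\Big)\frac{2s\,ds}{s^2-\sigma^2}.$$

Moving to $\Re s=B\mathcal L$ shows that $W(y)\ll_B(N/y)^B$ for every fixed $B\ge2\kappa$. So the terms with $mn>N^{1+\eta}$ contribute $O(N^{-10})$, and this remains true with $\lambda$ in place of $\lambda_f$. The other terms form a Hecke polynomial of length $N^{1+\eta}$ and height $O(N^{4\kappa})$.

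The product $g\mathcal M_1\mathcal M_2$ has length at most $N^{1-\delta}$ and height $O(N^\varepsilon)$. Apply Corollary 2.3, restore the omitted terms, and use (16). Up to $O(N^{-\kappa})$, the left side of (18) equals

$$\frac1{(2\pi i)^3}\iiint\mathcal Y(s+\vartheta,s-\vartheta;x+z,x+w)\frac{2s}{s^2-\sigma^2}\,\widehat\psi_1(z)\widehat\psi_2(w)\frac{ds\,dz\,dw}{zw},$$

with all three lines at real part $\mathcal L$.

Let $T=\mathcal L/30$. Move $z$ and $w$ to real part $T$, and then move $s$ to real part $-T+\kappa\mathcal L+1$. The zeta functions in the denominator stay in their half-plane of absolute convergence. The pole of $\zeta_*(2s)$ is cancelled by the factor $2s$. So we cross only the poles $s=\pm\sigma$. Since $\mathcal Y$ is symmetric in its first two variables, these give the two main terms of (18). In them we move $z$ and $w$ to real part $\gamma$.

By (14), (15) and Stirling's formula, the remaining triple integral is

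$$\ll N^\varepsilon\exp(-2T+2\kappa\mathcal L+2\Delta T)\ll N^{-(1-\Delta)/30+\kappa+\varepsilon}\ll N^{-\kappa}.$$

For (17), put $X=N^{1+\eta/2}$. We have

$$L\Big(f,\frac12+\frac a{\mathcal L}\Big)=\frac1{2\pi i}\int_{(1)}L\Big(f,\frac12+\frac a{\mathcal L}+v\Big)X^ve^{v^2}\frac{dv}v+O(N^{-10}).$$

Indeed, by the functional equation, the same integral on $\Re v=-B$ is $O_B(N^{\kappa-B\eta/2})$ for $B\geq 2$. The integral on $\Re v=1$ equals $\sum\lambda_f(n)n^{-1/2-a/\mathcal L}W_1(n/X)$, where $W_1(y)\ll_B\min(1,y^{-B})$.

We truncate at $n\le N^{1+\eta}$ and apply Corollary 2.3 as before. Up to $O(N^{-\kappa})$, the left side of (17) equals

$$\frac{e^a\Gamma(1+a/\mathcal L)}{(2\pi i)^2}\int_{(\mathcal L)}\int_{(1)}\mathcal R_1(a+v\mathcal L;x+z)X^ve^{v^2}\widehat\psi_1(z)\frac{dv}{v}\frac{dz}{z}.$$

Move $z$ to real part $T$, and then $v\mathcal L$ to real part $-T+\kappa\mathcal L+1$. The pole $v=0$ gives the main term. The remaining integral is $\ll N^{-1/30+\Delta/60+2\kappa+\varepsilon}\ll N^{-\kappa}$. $\square$

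## 4 Unconditional upper bounds for the analytic rank of $J_0^n(N)$

### 4.1 Forms of large rank

We prove Theorem 1.4. The idea is that the mollified $L$-function is usually close to 1 a little to the right of the centre, while a zero of high order forces it to be small there.

Take $\Delta=1/2$ and $g=1$, and fix an admissible $\psi$ with $\widehat\psi(0)=1$. For $2\le x\le\kappa\mathcal L/3$, put $\mathcal M=\mathcal M_{\psi,x}$ and

$$\Phi(f)=L\Big(f,\frac12+\frac x{\mathcal L}\Big)\mathcal M(f)=\frac{\xi_f(x)\mathcal M(f)}{e^x\Gamma(1+x/\mathcal L)} .$$

Apply Proposition 3.2 with $a=b=x$ and $\gamma=1$. By (14) and (15), the term $\mathcal Y(-x,-x;\cdot,\cdot)$ contributes $O(e^{-3x})$ to $\sum^\omega\Phi^2$.

In the other main terms, move $z$ and $w$ to real part $-x/2$. The only poles crossed are $z=0$ and $w=0$, and $\mathcal R_1(x;x)=\mathcal R(x,x;x,x)=1$. Each remaining integral has at least one variable on the new line, so it is $O(e^{-\delta_0x/4})$ by (14) and (15). Thus $\sum^\omega\Phi$, $\sum^\omega\Phi^2$ and $\sum^\omega1$ all equal $1+O(e^{-c_2x})$. Hence

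$${\sum}^\omega(\Phi-1)^2\ll e^{-c_2x}. \tag{19}$$

Next apply (18) with $|a|=2x$, $|b|=3x$ and $\gamma=2x+1$. The factors $e^{\pm(a+b)}$ have modulus at most $e^{5x}$, and the two transforms $\widehat\psi$ contribute $O(e^{2x})$. With (14) we get

$${\sum}^\omega\xi_f(a)\xi_f(b)\mathcal M^2\ll e^{8x}.$$

Write $\xi_f(a)=\sum_jt_j(f)a^j$, where the $t_j(f)$ are real. Cauchy's formula on these two circles gives $\sum^\omega(t_j\mathcal M)^2\ll e^{8x}(6x^2)^{-j}$, uniformly in $j$. If $r_f\ge k$, only the terms $j\ge k$ occur in $\xi_f(x)$. Minkowski's inequality then gives

$$\sum_{r_f\ge k}\omega_f\Phi(f)^2\ll e^{8x}6^{-k}.$$

Since $1\le2(\Phi-1)^2+2\Phi^2$, we deduce from (19) that

$$\sum_{r_f\ge k}\omega_f\ll e^{-c_2x}+e^{8x}6^{-k}.$$

We may assume that $k\ll\log N$, since otherwise the sum is empty. Choose $x=c_3k$, with $c_3\le1/10$ so small that $x\le\kappa\mathcal L/3$. The sum is then $O(e^{-c_4k})$, a bound which is trivial if $x<2$. Theorem 1.4 follows from (10), because $N^{-1/4}\ll e^{-c_5k}$. Bounded values of $N$ are absorbed in the implied constant. $\square$

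### 4.2 The limit of the moments

Now let $0<\Delta<1$ and $g=g_Q$ be arbitrary but fixed. Take $x=0$ and write $\mathcal M_\psi=\mathcal M_{\psi,0}$.

To an admissible $\psi$ we attach the smooth function $U$ on $\mathbf R$ which vanishes for $t\le0$ and satisfies $U''(t)=\frac12\psi(\Delta-t)$. Its Laplace transform $\widetilde U(z)=\int U(t)e^{-zt}dt$ satisfies

$$\frac{\widehat\psi(z)}{2z^2}=e^{\Delta z}\widetilde U(z)\qquad(\Re z>0). \tag{20}$$

Fix $k\geq0$. For each $j\le k$ with $j\equiv k\pmod2$, fix an admissible $\psi_j$, with associated function $U_j$. Put

$$\mathcal X(f)=\sum_j\xi_f^{(j)}(0)\,\mathcal M_{\psi_j}(f),\qquad G(t,y)=\sum_jU_j(t)y^j,\qquad F=G_{tt}-G_{yy}.$$

Let $\|F\|$ be the norm of $F$ in $L^2([0,\Delta]\times[-1,1])$, and put

$$D(F)=\int_0^\Delta F(t,1+\Delta-t)\,dt .$$

**Lemma 4.1** *As $N\to\infty$,*

$${\sum}^\omega g\,\mathcal X\to D(F),\qquad{\sum}^\omega g\,\mathcal X^2\to2D(F)^2+\|F\|^2 .$$

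*Proof.* Apply Proposition 3.2 with $|a|=2$, $|b|=3$ and $\gamma=4$. For fixed values of the variables, Lemma 3.1 gives

$$\mathcal Y_1(a;z)\to e^a\frac{z+a}{2z},\qquad\mathcal Y(a,b;z,w)\to e^{a+b}\frac{(z+a)(w+a)(z+b)(w+b)}{4zw(a+b)(z+w)}.$$

The bounds (14) and (15) allow dominated convergence. They also show that the moments are bounded uniformly on the two circles. By (20) and Laplace inversion,

$${\sum}^\omega g\,\xi_f(a)\mathcal M_{\psi_i}\to e^a(U_i'+aU_i)(\Delta). \tag{21}$$

For the second moment, use the identity $(w+a)(z+b)=(z-a)(w-b)+(a+b)(z+w)$ and its analogue for $-a,-b$. They show that $4zw\,(\mathcal Y(a,b;z,w)+\mathcal Y(-a,-b;z,w))$ tends to

$$e^{a+b}(z+a)(w+b)+e^{-a-b}(z-a)(w-b)+\frac{(z^2-a^2)(w^2-b^2)}{z+w}\int_{-1}^1e^{(a+b)y}dy .$$

Since $e^{\Delta(z+w)}/(z+w)=\int_{-\infty}^\Delta e^{t(z+w)}dt$, Laplace inversion gives

$$\begin{aligned}{\sum}^\omega g\,\xi_f(a)\xi_f(b)\mathcal M_{\psi_i}\mathcal M_{\psi_j}\to\ &e^{a+b}(U_i'+aU_i)(\Delta)\,(U_j'+bU_j)(\Delta)\\&+e^{-a-b}(U_i'-aU_i)(\Delta)\,(U_j'-bU_j)(\Delta)\\&+\int_0^\Delta\!\!\int_{-1}^1e^{(a+b)y}(U_i''-a^2U_i)(t)\,(U_j''-b^2U_j)(t)\,dy\,dt .\end{aligned} \tag{22}$$

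Both sides of (21) and (22) are entire in $a$ and $b$. By Cauchy's formula on the two circles, we may differentiate these limits at $a=b=0$. Applying $\partial_a^i$ at $a=0$ changes $U_i(t)e^{ay}$ into $U_i(t)y^i$. Summing over $i$ and $j$, we find

$${\sum}^\omega g\,\mathcal X\to D_+,\qquad{\sum}^\omega g\,\mathcal X^2\to D_+^2+D_-^2+\|F\|^2,$$

where $D_\pm=(G_t\pm G_y)(\Delta,\pm1)$.

Since $G(t,-y)=(-1)^kG(t,y)$, we have $D_-=(-1)^kD_+$. Finally,

$$\frac d{dt}\Big[(G_t+G_y)(t,1+\Delta-t)\Big]=F(t,1+\Delta-t),$$

and $G$ vanishes near $t=0$. Hence $D_+=D(F)$. $\square$

### 4.3 Forms of small rank

We prove Theorem 1.3. Let $\mathcal U_k$ be the set of $f\in S_2(N)^+$ with $\epsilon_f=(-1)^k$ and $r_f\le k$. The real function $\mathcal X$ vanishes outside $\mathcal U_k$, and $g$ is positive. So Cauchy's inequality gives

$$\Big({\sum}^\omega g\,\mathcal X\Big)^2\le\Big(\sum_{f\in\mathcal U_k}\omega_fg(f)\Big)\Big({\sum}^\omega g\,\mathcal X^2\Big).$$

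The limits in Lemma 4.1 do not depend on $Q$. Apply (9), let $N\to\infty$, and then let $Q\to\infty$. For $F\ne0$ we obtain

$$\liminf_{N\to\infty}\frac{|\mathcal U_k|}{|S_2(N)^+|}\ge\frac{D(F)^2}{2D(F)^2+\|F\|^2}. \tag{23}$$

Write $F=\sum_jF_j(t)y^j$. Then $F_j=U_j''-(j+2)(j+1)U_{j+2}$, with the convention $U_{k+2}=0$. The map $(U_j'')_j\mapsto(F_j)_j$ is triangular, and extends to a bounded bijection of a product of copies of $L^2(0,\Delta)$. Admissible functions are dense, and $D(F)$ and $\|F\|$ are continuous in the $F_j$. So (23) holds for every nonzero $F$ of this shape with $F_j\in L^2(0,\Delta)$.

Let

$$K(u,y)=\sum_{j\le k,\ j\equiv k\ (2)}\Big(j+\frac12\Big)P_j(u)P_j(y).$$

This is the reproducing kernel, in $L^2(-1,1)$, of the space of polynomials of degree at most $k$ with the parity of $k$. Choose $F(t,y)=K(1+\Delta-t,y)$. Then

$$D(F)=\|F\|^2=\int_1^{1+\Delta}K(u,u)\,du=\frac{I_k(\Delta)-1}2,$$

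where $I_k(\Delta)$ is defined as in (1), with upper limit $1+\Delta$ in place of 2. The right side of (23) becomes $\frac12(1-1/I_k(\Delta))$. Letting $\Delta\to1$ proves Theorem 1.3. $\square$

### 4.4 Upper bound for the analytic rank

We prove Theorem 1.2. Put $E_j=(2j+1)\int_1^2P_j(u)^2du$. Direct integration gives the following values.

| $k$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $E_k$ | 1 | 7 | 53.5 | 505 | 5333.03125 | 59900.125 |
| $I_k$ | 2 | 8 | 55.5 | 513 | 5388.53125 | 60413.125 |

For $u\ge1$, the three-term recurrence shows by induction that $P_{j+1}(u)\ge uP_j(u)$. The functions $u^2$ and $P_j(u)^2$ are non-decreasing on $[1,2]$, and the first has mean $7/3$. Chebyshev's integral inequality therefore gives $E_{j+1}\ge\frac73E_j$. Hence $I_k$ grows exponentially, and

$$\sum_{k\ge6}\frac1{I_k}\le\frac3{4E_5}<1.3\cdot10^{-5}.$$

Since $\frac12+\sum_{k\le5}1/I_k=1.145169\ldots$, we have $1.1451<C<1.1452$.

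Letting $k\to\infty$ through even and through odd values in Theorem 1.3 shows that each sign occurs with limiting proportion $1/2$. Let $\pi_k(N)$ be the proportion of $f\in S_2(N)^+$ with $\epsilon_f=(-1)^k$ and $r_f>k$. Theorem 1.3 now gives

$$\limsup_{N\to\infty}\pi_k(N)\le\frac1{2I_k}.$$

As $(-1)^{r_f}=\epsilon_f$, we have

$$\frac1{|S_2(N)^+|}\sum_fr_f=\frac{|\{f:\epsilon_f=-1\}|}{|S_2(N)^+|}+2\sum_{k\ge0}\pi_k(N).$$

By Theorem 1.4, $\pi_k(N)\ll e^{-ck}$ uniformly in $N$. We may therefore take the upper limit term by term, and (2) follows.

Finally, $J_0(N)$ is isogenous to $\prod_{M\mid N}J_0^n(M)^{\tau(N/M)}$. For any fixed $M_0$, the levels $M\le M_0$ contribute $O(\tau(N))=o(\dim J_0(N))$ to the analytic rank. Applying (2) to the other levels and letting $M_0\to\infty$ gives the bound for $J_0(N)$. $\square$

**Remark.** — By the reproducing property and Cauchy's inequality, every $F$ in Section 4.3 satisfies $D(F)^2\le\frac12(I_k(\Delta)-1)\|F\|^2$. So no other choice of the $\psi_j$ improves (23). The restriction $\Delta<1$ comes from Proposition 2.2. If Lemma 4.1 were known for a larger $\Delta$, the same deduction would give the constant $\frac12+\sum_k1/I_k(\Delta)$. This is less than 1 for $\Delta=7/5$, and tends to the conjectured value $1/2$ as $\Delta\to\infty$. We do not prove any such extension.
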